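\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}

\def\cA{\mathscr{A}}\def\cB{\mathscr{B}}\def\cC{\mathscr{C}}\def\cD{\mathscr{D}}
\def\cE{\mathscr{E}}\def\cF{\mathscr{F}}\def\cH{\mathscr{H}}\def\cS{\mathscr{S}}
\def\cT{\mathscr{T}}\def\cX{\mathscr{X}}
\def\BC{\mathbb{C}}\def\BH{\mathbb{H}}\def\BR{\mathbb{R}}\def\BZ{\mathbb{Z}}
\def\sS{\mathsf{S}}\def\eps{\varepsilon}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\Slice}{Slice}
\DeclareMathOperator{\Poly}{Poly}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tw}{Tw}\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\dual}{D}\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\def\Db{\cD^{\mathrm b}}\def\Stabb{\Stab^{\mathrm b}}

\numberwithin{equation}{section}
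\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Stability manifolds without $t$-structures]{Stability manifolds of triangulated categories without $t$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Negative cluster category, proper abelian subcategory, quadratic differential, simple minded system, stability condition, stable equivalence}
\subjclass[2020]{14F08, 16G10, 18E10, 18G80, 30F30}

\begin{abstract}
A negative Calabi--Yau triangulated category has no non-zero hearts, hence no Bridgeland stability conditions. We show that it has a stability manifold all the same. Bridgeland's deformation theorem holds in any triangulated category when hearts are replaced by proper abelian subcategories with a short range of vanishing negative self extensions.

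\medskip\noindent
In algebraic categories, the components coming from simple minded systems are covered by classical stability manifolds. A version for stable module categories of symmetric algebras shows that a stable equivalence of Morita type lifts to a derived equivalence precisely when it sends a base point into certain components. For a negative cluster category of type $A_n$, the principal component is the space of centred monic polynomials of degree $n+1$ with distinct roots.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper constructs stability manifolds for triangulated categories which have no bounded $t$-structures, among them negative cluster categories and stable module categories of symmetric algebras.

Bridgeland's manifold \cite{Br} is assembled from hearts. If $\cC$ is $(-w)$-Calabi--Yau with $w\geqslant1$, then $\cC(x,\Sigma^{-w}x)\neq0$ for each $x\neq0$, so there are no non-zero hearts to use. J\o rgensen proposed the following substitute and showed that it can be tilted in the manner of Happel--Reiten--Smal\o.

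\begin{Definition}[after \cite{J1}, \cite{J2}]
A full subcategory $\cA$ of a triangulated category $\cC$ is {\em proper abelian} if it is abelian, is closed under isomorphisms and extensions in $\cC$, and has as its short exact sequences the diagrams $a'\to a\to a''$ in $\cA$ which can be completed to triangles. It {\em satisfies $E_n$} if $\cC(\cA,\Sigma^{-i}\cA)=0$ for $1\leqslant i\leqslant n$.
\end{Definition}

Tilting is the discrete part of Bridgeland's theory. Two things stand in the way of the continuous part. Central charges cannot be defined on $K_0(\cC)$, which is zero in basic examples. Moreover, an object can be isomorphic to its own suspensions, so it has no well defined phases. We therefore let the lattice vary with the subcategory, and we only compare phases which are near each other.

\begin{Definition}\label{def:stab}
A {\em stability function} on a non-zero proper abelian subcategory $\cA$ consists of a surjection $v:K_0(\cA)\to\Gamma$ onto a free abelian group of finite rank and a homomorphism $Z:\Gamma\to\BC$. We write $Z(a)=Z(v[a])$ and require the following.
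\begin{enumerate}
\item Each $a\neq0$ has $Z(a)\in\BR_{>0}e^{i\pi\phi(a)}$ with $0<\phi(a)\leqslant1$.
\item Each object of $\cA$ has a Harder--Narasimhan (HN) filtration.
\item (Support property.) $\|U\|:=\sup\{|U(a)|/|Z(a)| : a\text{ semistable}\}$ is finite for each $U\in\Hom(\Gamma,\BC)$.
\end{enumerate}
If $a\in\cA$ is stable and $j\in\BZ$, we call $\Sigma^ja$ {\em stable of phase $\phi(a)+j$ and class $(-1)^jv[a]$}. The {\em gap} of $\sigma=(\cA,v,Z)$ is
\[
 g(\sigma)=\inf\{\,\phi-\psi>0 \mid \cC(x,y)\neq0\text{ for some stable $x,y$ of phases $\phi,\psi$}\,\}.
\]
We call $\sigma$ a {\em stability condition} with {\em heart} $\cA$ if $g(\sigma)\geqslant2$. Triples which differ by an isomorphism of $\Gamma$ are identified.
\end{Definition}

Bridgeland's stability conditions with the support property are the ones where $\cA$ is the heart of a bounded $t$-structure. They have infinite gap, and we denote their set by $\Stabb(\cC)$. In general, $E_n$ gives $g\geqslant n$. Here is the main result. It needs no enhancement, and part (i) needs no finiteness assumptions on $\cC$.

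\begin{ThmIntro}\label{thm:A}
Let $\cC$ be a triangulated category.
\begin{enumerate}
\item The stability conditions of gap $>2$ form a complex manifold. Near $(\cA,v,Z)$, the central charge identifies it with an open subset of $\Hom(\Gamma,\BC)$. Bridgeland's manifold $\Stabb(\cC)$ is a union of connected components.
\item Let $\cC$ be $(-w)$-Calabi--Yau with $w\geqslant2$. Then the stability functions on all proper abelian subcategories satisfying $E_{w-1}$ have gap $w$, and they form a complex manifold $\Stab_w(\cC)$ with the same local coordinates.
\item The group $\BC$ acts holomorphically on these manifolds. For $0<t<1$, the heart of $t\sigma$ is a Happel--Reiten--Smal\o\ tilt of the heart of $\sigma$.
\end{enumerate}
\end{ThmIntro}

Let $\cS$ be a finite $w$-orthogonal collection, for example a $w$-simple minded system; see Section \ref{sec:setup}. Its extension closure $\langle\cS\rangle$ is proper abelian with simple objects $\cS$ by \cite[thm.\ A]{J1}. The stability functions on it with $\Gamma=\BZ^{\cS}$ and $Z(\cS)$ in the upper half plane $\BH$ form an open {\em chamber} $\BH^{\cS}$ of $\Stab_w(\cC)$. Let $\Stab_{\cS}(\cC)$ be the component which contains this chamber.

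\begin{ThmIntro}\label{thm:B}
Let $\cC$ be an algebraic $(-w)$-Calabi--Yau category with $w\geqslant2$ and let $\cS\neq\emptyset$ be a finite $w$-orthogonal collection. There are a triangulated functor $\Pi:\cD_{\cS}\to\cC$ and a component $\Stab^{\circ}(\cD_{\cS})$ of $\Stabb(\cD_{\cS})$ with the following properties.
\begin{enumerate}
\item $\Pi$ induces a regular covering $\Stab^{\circ}(\cD_{\cS})\to\Stab_{\cS}(\cC)$. Each deck transformation comes from an autoequivalence $\Phi$ of $\cD_{\cS}$ with $\Pi\Phi\cong\Pi$.
\item If $\Stab_{\cS}(\cC)=\Stab_{\cS'}(\cC)$, then there is an equivalence $\cD_{\cS'}\simeq\cD_{\cS}$ compatible with the functors to $\cC$.
\end{enumerate}
\end{ThmIntro}

For $w=1$ the would-be hearts are not abelian, but stable objects still make sense. Definition \ref{def:slicing} axiomatises them as {\em charged slicings}. These form a Hausdorff space $\Slice(\cC)$ which depends only on the triangulated category $\cC$ and contains the manifolds above. If $\Lambda$ is an indecomposable, non-simple symmetric algebra, then its stable module category has a base point $\sigma_\Lambda\in\Slice(\stmod\Lambda)$, whose stable objects are the suspensions of the simple modules.

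\begin{ThmIntro}\label{thm:C}
Let $\Lambda$ and $\Lambda'$ be indecomposable, non-simple symmetric algebras over an algebraically closed field.
\begin{enumerate}
\item The quotient functor $\Db(\modu\Lambda)\to\stmod\Lambda$ induces a covering map from $\Stabb(\Db(\modu\Lambda))$ onto an open and closed subset $X_\Lambda$ of $\Slice(\stmod\Lambda)$. This subset is a complex manifold with the central charge as local coordinate.
\item A stable equivalence of Morita type $F:\stmod\Lambda'\to\stmod\Lambda$ is induced by a derived equivalence if and only if $F\sigma_{\Lambda'}\in X_\Lambda$. In particular, this holds if a path joins $F\sigma_{\Lambda'}$ to $\sigma_\Lambda$.
\end{enumerate}
\end{ThmIntro}

The last theorem computes the new manifold for the negative cluster category $\cC_{-w}(A_n)=\Db(\modu kA_n)/\tau\Sigma^{w+1}$. Let $\Poly_n$ be the space of monic complex polynomials of degree $n+1$ whose roots are distinct and have sum zero.

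\begin{ThmIntro}\label{thm:D}
Let $w\geqslant2$ and $n\geqslant1$, and let $\cS$ consist of the simple $kA_n$-modules. There is a biholomorphism
\[
 \Stab_{\cS}\big(\cC_{-w}(A_n)\big)\cong\Poly_n
\]
under which central charges become periods of the quadratic differential $p(\zeta)^{-w-1}d\zeta^2$. In particular, the left hand side is a classifying space for the braid group on $n+1$ strands.
\end{ThmIntro}

Theorem \ref{thm:D} continues to negative dimensions the theorem of Ikeda \cite{I}, which relates $N$-Calabi--Yau categories of type $A_n$ to $p(\zeta)^{N-2}d\zeta^2$. Its proof uses the strip decompositions of \cite{BS} and \cite{HKK}. The strategy of deforming only the real part of a central charge is due to Bayer \cite{Ba}, and the support property to Kontsevich and Soibelman \cite{KS}. For a simple minded system, a model like $\cD_{\cS}$ was constructed by Fushimi \cite{F}, who recovers $\cC$ as its Verdier quotient. Given part (i), Theorem \ref{thm:C}(ii) follows by the lifting method of Okuyama and Rickard, see \cite{R2}. Stability conditions on derived categories of Brauer tree algebras were studied in \cite{DS}, and a different notion for cyclic categories appears in \cite{Liu}.

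Two questions are left open. For $w=1$ we only show that the components in Theorem \ref{thm:C} are manifolds. We also do not decide whether all simple minded systems give components of the same dimension, which is a form of the Auslander--Reiten conjecture on stable equivalences.

\section{Setup}\label{sec:setup}

We fix some conventions and recall some facts.
\begin{itemize}
\setlength\itemsep{4pt}
\item Categories are essentially small and $\Sigma$ denotes suspension. A {\em short triangle} consists of the first two morphisms of a triangle. The middle terms of short triangles $a\to e\to b$ with $a\in\cA$, $b\in\cB$ form $\cA*\cB$, and $\langle-\rangle$ is extension closure.

\item $k$ is an algebraically closed field and $\dual=\Hom_k(-,k)$. A $k$-linear, $\Hom$-finite triangulated category $\cC$ is {\em $(-w)$-Calabi--Yau} if $\cC(x,y)\cong\dual\cC(y,\Sigma^{-w}x)$ naturally. It is {\em algebraic} if it is $H^0$ of a pretriangulated dg category over $k$.

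\item A set $\cS=\{s_1,\dots,s_n\}$ is {\em $w$-orthogonal} if $\cC(s_i,s_j)=k^{\delta_{ij}}$ and $\cC(s_i,\Sigma^{-l}s_j)=0$ for $0<l<w$. It is a {\em $w$-simple minded system} if also $\cC=\Sigma^{w-1}\langle\cS\rangle*\cdots*\langle\cS\rangle$.

\item If $\alpha$ is a morphism in a proper abelian subcategory, then by \cite[lem.\ 4.2]{J1} its cone $c$ lies in a short triangle
\begin{equation}\label{equ:cone}
 \Sigma\Ker\alpha\to c\to\Coker\alpha.
\end{equation}
This is the octahedral axiom applied to the image factorisation of $\alpha$.

\item Given a stability function, the {\em mass} $\mu(a)$ is the sum of $|Z|$ over the HN factors of $a$. We have $|U(a)|\leqslant\|U\|\mu(a)$, so objects of bounded mass have only finitely many classes in $\Gamma$. Hence each semistable object has a finite filtration by stable objects of the same phase, and the supremum $\|U\|$ can be taken over stable objects.
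\end{itemize}

\section{Lemmas on tilting}

A morphism in an exact category is {\em admissible} if it is a deflation followed by an inflation.

\begin{Lemma}\label{lem:admissible}
Let $x\to y\to z$ be a conflation in an exact category.
\begin{enumerate}
\item Let $\varphi:y\to u$. If $x\to u$ is admissible with cokernel $c$, and the induced morphism $z\to c$ is admissible, then $\varphi$ is admissible.
\item Let $\varphi:u\to y$. If $u\to z$ is admissible with kernel $c$, and the induced morphism $c\to x$ is admissible, then $\varphi$ is admissible.
\end{enumerate}
\end{Lemma}

\begin{proof}
By duality it is enough to prove (i). Dividing $x$ and $y$ by the kernel of $x\to u$, we can assume that $x\to u$ is an inflation. Factor $z\to c$ into a deflation $z\to z'$ and an inflation $z'\to c$. The pullback $u'\to u$ of this inflation along $u\to c$ is an inflation by \cite[prop.\ 2.15]{Bu}. Now $\varphi$ factors through a morphism $y\to u'$, which is part of a morphism of conflations from $x\to y\to z$ to $x\to u'\to z'$ equal to the identity on $x$. By the dual of \cite[prop.\ 2.12]{Bu} it is a pullback of $z\to z'$, hence a deflation.
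\end{proof}

\begin{Lemma}\label{lem:tilt}
Let $(\cT,\cF)$ be a torsion pair in a proper abelian subcategory $\cA$ and set $\cB=\Sigma\cF*\cT$. Assume that $\cA$ and $\cB$ satisfy $E_1$.
\begin{enumerate}
\item $\cB$ is proper abelian and has the torsion pair $(\Sigma\cF,\cT)$.
\item There is a surjection $\chi:K_0(\cB)\to K_0(\cA)$ with $\chi[t]=[t]$ for $t\in\cT$ and $\chi[\Sigma f]=-[f]$ for $f\in\cF$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Below, the letters $t$ and $f$ denote objects of $\cT$ and $\cF$. By \eqref{equ:cone}, a morphism in $\cA$ with kernel in $\cF$ and cokernel in $\cT$ has its cone in $\cB$. In particular $\cT*\Sigma\cF\subseteq\cB$, so $\cB$ is extension closed. By Dyer's theorem, an extension closed subcategory satisfying $E_1$ is an exact category whose conflations are the short triangles; see \cite{Dy} or the proof of \cite[thm.\ 2.5]{J1}.

(i): By \cite[ex.\ 8.6(i)]{Bu} it suffices to show that each morphism in $\cB$ is admissible. We begin with three special cases.

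{\em A morphism $t\to t'$.} Let $t_0$ be the torsion part of its kernel in $\cA$. Then $t\to t/t_0$ is a deflation in $\cB$ with kernel $t_0\in\cT$. The morphism $t/t_0\to t'$ has kernel in $\cF$ and cokernel in $\cT$, so it is an inflation in $\cB$.

{\em A morphism $\Sigma\alpha:\Sigma f\to\Sigma f'$.} Let $f_1\subseteq f'$ be the preimage of the torsion part of $\Coker\alpha$. The cone of $f\to f_1$ is in $\cB$, so $\Sigma f\to\Sigma f_1$ is a deflation. The morphism $\Sigma f_1\to\Sigma f'$ is an inflation because $f'/f_1\in\cF$.

{\em A morphism $\delta:t\to\Sigma f$.} Complete it to a triangle $f\to e\to t\to\Sigma f$. Then $e\in\cA$, with torsion sequence $t_0\to e\to f_0$. The composite $t_0\to t$ has kernel in $\cF$ and cokernel in $\cT$, so its cone $x$ is in $\cB$ and $t\to x$ is a deflation. The octahedral axiom factors $\delta$ as $t\to x\to\Sigma f$, where the second morphism has cone $\Sigma f_0$ and so is an inflation.

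Each $b\in\cB$ lies in a conflation $\Sigma f'\to b\to t'$, and $\cC(\Sigma\cF,\cT)=0$. Hence Lemma \ref{lem:admissible}(ii) and the special cases show that all morphisms $\Sigma f\to b$ and $t\to b$ are admissible. Lemma \ref{lem:admissible}(i) then shows that all morphisms are admissible. The claim about the torsion pair is now clear.

(ii): If $b$ has torsion sequence $\Sigma f\to b\to t$, set $\chi(b)=[t]-[f]$. Let $b_1\to b_2\to b_3$ be short exact in $\cB$. If $b_1\in\Sigma\cF$, then $b_2$ and $b_3$ have the same torsion free part, and the torsion parts form a short exact sequence whose desuspension is short exact in $\cA$. So $\chi$ is additive in this case, and dually it is additive if $b_3\in\cT$. These two cases let us divide by the torsion part of $b_1$ and pass to the preimage of the torsion part of $b_3$. We are left with $b_1=t$ and $b_3=\Sigma f$. Then $b_2$ is the cone of a morphism $\alpha:f\to t$, and \eqref{equ:cone} gives $\chi(b_2)=[\Coker\alpha]-[\Ker\alpha]=[t]-[f]$. Surjectivity is clear.
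\end{proof}

\section{Lemmas on charged slicings}

Suppose that, for each $\phi\in\BR$, we have a class $\sS(\phi)$ of non-zero objects of $\cC$ closed under isomorphisms, and an isomorphism invariant map $v_\phi:\sS(\phi)\to\Gamma$. We call $x\in\sS(\phi)$ {\em stable of phase $\phi$ and class $v_\phi(x)$}, and write $v(x)$ when the phase is understood.

For an interval $I$, an {\em $I$-filtration} of $c\in\cC$ is a sequence $0=c_0\to\cdots\to c_r=c$ whose cones $x_j$, the {\em factors}, are stable of specified phases $\phi_j\in I$. Its {\em class} is $\sum v_{\phi_j}(x_j)$. It is {\em ordered} if $\phi_1\geqslant\cdots\geqslant\phi_r$. Note that one object may have $I$-filtrations of different classes: in a stable module category, a composition series of a projective module filters the zero object.

\begin{Definition}\label{def:slicing}
A {\em charged slicing} $\sigma$ consists of such data, where $\Gamma$ is free abelian of finite rank and generated by the classes, together with a homomorphism $Z:\Gamma\to\BC$, subject to the following.
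\begin{itemize}
\item[(S1)] $\sS(\phi+1)=\Sigma\sS(\phi)$, $v_{\phi+1}(\Sigma x)=-v_\phi(x)$, and $Z(v_\phi(x))\in\BR_{>0}e^{i\pi\phi}$.
\item[(S2)] If $x\in\sS(\phi)$, $y\in\sS(\psi)$ and $0\leqslant\phi-\psi<1$, then a non-zero morphism $x\to y$ is invertible and can only exist if $\phi=\psi$.
\item[(S3)] If $I$ has length $<1$, then an object with an $I$-filtration has an ordered $I$-filtration of the same class.
\item[(S4)] $\|U\|_\sigma:=\sup\{|U(v(x))|/|Z(v(x))| : x\text{ stable}\}$ is finite for $U\in\Hom(\Gamma,\BC)$.
\end{itemize}
The set of charged slicings, up to isomorphism of $\Gamma$, is $\Slice(\cC)$.

We say that $\sigma$ and $\tau$ are {\em $\eps$-close via} an isomorphism $\gamma:\Gamma_\tau\to\Gamma_\sigma$ if each object which is stable of phase $\phi$ for one of them has a $[\phi-\eps,\phi+\eps]$-filtration for the other whose class corresponds to its own under $\gamma$.
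\end{Definition}

Filtrations can be refined, so closeness is transitive with the constants adding up. By (S1), a non-empty sum of classes with phases in an interval of length $<1$ is non-zero, and its central charge has phase in that interval.

\begin{Lemma}\label{lem:summand}
Let $I$ have length $<1$ and let $x\in\sS(\phi)$ with $\phi\in I$ be a direct summand of $c$. The class of each $I$-filtration of $c$ is $v(x)$ plus a possibly empty sum of classes of stable objects with phases in $I$.
\end{Lemma}

\begin{proof}
We can assume that the filtration is ordered, and we show by induction on $r$ that $x$ is a factor of phase $\phi$. Since $\cC(x,c)\neq0$, (S2) gives $r\geqslant1$ and $\phi_1\geqslant\phi$. If $\phi_1=\phi$ and $x_1\cong x$, we are done. Otherwise $\cC(x_1,x)=0$, so a retraction $c\to x$ factors through the cone of $x_1\to c$. Then $x$ is a summand of this cone, which has the factors $x_2,\dots,x_r$.
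\end{proof}

\begin{Lemma}\label{lem:rigid}
Let $\sigma$ and $\tau$ be $\eps$-close via $\gamma$ with $\eps\leqslant\frac18$.
\begin{enumerate}
\item $\gamma$ is unique. We use it to identify $\Gamma_\tau$ with $\Gamma_\sigma$.
\item If $Z_\tau=Z_\sigma$ then $\tau=\sigma$.
\item If $\|Z_\tau-Z_\sigma\|_\sigma\leqslant\frac14$ then $\|\cdot\|_\tau\leqslant2\|\cdot\|_\sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $x$ be $\tau$-stable of phase $\phi$.

(i): Let $\gamma'$ be another choice. Filter $x$ for $\sigma$ using $\gamma'$ and refine using $\gamma$. Lemma \ref{lem:summand} gives $\gamma^{-1}\gamma'v(x)=v(x)+\alpha$, where $\alpha$ is a sum of $\tau$-stable classes with phases within $2\eps$ of $\phi$. Likewise $\gamma'^{-1}\gamma v(x)=v(x)+\alpha'$, so $\gamma\alpha+\gamma'\alpha'=0$. The left hand side is a sum of $\sigma$-stable classes with phases within $3\eps$ of $\phi$, so it is the empty sum. Hence $\gamma v(x)=\gamma'v(x)$, and these classes generate.

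(ii): Take an ordered $\sigma$-filtration of $x$ of class $v(x)$, with phases within $\eps$ of $\phi$. Its first factor $x_1$ has phase $\geqslant\phi$. Similarly, $x_1$ has an ordered $\tau$-filtration whose first factor $y$ has phase $\geqslant\phi$. By refining we get a $[\phi-2\eps,\phi+2\eps]$-filtration of $x$ for $\tau$, of class $v(x)$ and with first factor $y$.

If $y\to x$ were zero, then $x$ would be a summand of its cone, which has a filtration of class $v(x)-v(y)$. This contradicts Lemma \ref{lem:summand}. So (S2) shows that $y\to x$ is invertible and that $y$ has phase $\phi$. The other factors have total class zero, so there are none. Hence $x\cong x_1$ is $\sigma$-stable with the same phase and class. The converse holds by symmetry.

(iii): Let $\mu$ be the sum of $|Z_\sigma|$ over the factors of a $\sigma$-filtration as in (ii). Then $|U(v(x))|\leqslant\|U\|_\sigma\mu$ and $|Z_\tau(v(x))|\geqslant(\cos\pi\eps-\frac14)\mu\geqslant\frac12\mu$.
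\end{proof}

For $0<\eps\leqslant\frac1{16}$, let $N_\eps(\sigma)$ consist of the $\tau$ which are $\eps'$-close to $\sigma$ for some $\eps'<\eps$ and satisfy $\|Z_\tau-Z_\sigma\|_\sigma<\eps$. If $\tau\in N_\eps(\sigma)$, then $N_\delta(\tau)\subseteq N_\eps(\sigma)$ for small $\delta$, because all norms on $\Hom(\Gamma,\BC)$ are equivalent. So these sets are a basis of a topology on $\Slice(\cC)$.

\begin{Lemma}\label{lem:topology}
$\Slice(\cC)$ is Hausdorff, and $\tau\mapsto Z_\tau$ is a continuous injection from $N_{1/16}(\sigma)$ to $\Hom(\Gamma_\sigma,\BC)$.
\end{Lemma}

\begin{proof}
Continuity is clear, and injectivity holds by Lemma \ref{lem:rigid}(ii). If $N_\delta(\sigma)$ meets $N_\delta(\tau)$ for all $\delta$, then $\sigma$ and $\tau$ are $2\delta$-close via an isomorphism which does not depend on $\delta$. Letting $\delta\to0$ gives $Z_\sigma=Z_\tau$, so $\sigma=\tau$.
\end{proof}

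\section{Lemmas on stability conditions}

If $n\geqslant1$ is an integer and $g(\sigma)\geqslant n+1$, then the heart of $\sigma$ satisfies $E_n$, as one sees by filtering with stable objects. In the Calabi--Yau case there is a converse.

\begin{Lemma}\label{lem:CY}
Let $\cC$ be $(-w)$-Calabi--Yau with $w\geqslant2$. A stability function on $\cA$ has gap $w$ if and only if $\cA$ satisfies $E_{w-1}$.
\end{Lemma}

\begin{proof}
Assume $E_{w-1}$. Let $a,b\in\cA$ be stable with $0<\phi(a)-\phi(b)+j<w$, so $0\leqslant j\leqslant w$. Then $\cC(a,\Sigma^{-j}b)=0$. For $j=0$ this holds by stability, and for $0<j<w$ by $E_{w-1}$. For $j=w$ we have $\phi(b)>\phi(a)$, so the dual space $\cC(b,a)$ is zero. Since $\cC(a,\Sigma^{-w}a)\neq0$, the gap is $w$. The converse was noted above.
\end{proof}

\begin{Lemma}\label{lem:rotate}
Let $\sigma$ be a stability condition and let $t\in\BC$. There is a unique stability condition $t\sigma$ with the same $\Gamma$ and with central charge $e^{-i\pi t}Z$, whose stable objects of phase $\phi$ are the $\sigma$-stable objects of phase $\phi+\re t$, with the same classes. It has the same gap and norm as $\sigma$.
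\end{Lemma}

\begin{proof}
The stable objects and their classes determine the heart and $v$, so uniqueness is clear. Imaginary $t$ only rescales $Z$, and for $t\in\BZ$ we apply $\Sigma^t$. So let $0<t<1$.

Let $\cT$ and $\cF$ consist of the objects of $\cA$ whose HN phases are $>t$ and $\leqslant t$, respectively. This is a torsion pair. The category $\cB=\Sigma\cF*\cT$ is built from stable objects with phases in $(t,t+1]$, so it satisfies $E_1$ because $g(\sigma)\geqslant2$. By Lemma \ref{lem:tilt} it is proper abelian, and we equip it with $v\chi$ and $e^{-i\pi t}Z$.

Combining the torsion sequence with filtrations in $\cA$, each object of $\cB$ gets a filtration in $\cB$ by $\sigma$-stable objects with non-increasing phases in $(t,t+1]$. This gives Definition \ref{def:stab}(i). Let $x\in\cB$ be $\sigma$-stable of phase $\phi\in(t,t+1]$ and let $0\neq b\subsetneq x$ in $\cB$. The first factor of $b$ has a non-zero, non-invertible morphism to $x$, so its phase is $<\phi$. Hence $x$ is stable in $\cB$. It follows that these are all the stable objects of $\cB$, and that the filtrations refine HN filtrations. The remaining claims are immediate.
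\end{proof}

The stable objects of a stability condition form a charged slicing. Only (S3) needs comment. By Lemma \ref{lem:rotate} we can assume $I\subseteq(0,1]$. An $I$-filtration is then a filtration in the heart, on which $v$ is additive, and we can replace it by a refined HN filtration. Hence we view stability conditions as points of $\Slice(\cC)$.

\begin{Lemma}\label{lem:real}
Let $\sigma=(\cA,v,Z)$ be a stability condition and let $u:\Gamma\to\BR$ have $\eta:=\|u\|_\sigma\leqslant\frac1{16}$. Then $W=Z+u$ defines a stability function $\tau$ on $\cA$. It is $\frac\eta2$-close to $\sigma$, and $\|\cdot\|_\tau\leqslant2\|\cdot\|_\sigma$ and $g(\tau)\geqslant g(\sigma)-\eta$.
\end{Lemma}

\begin{proof}
If $a\neq0$ has $\im Z(a)=0$, then it is semistable, so $W(a)<0$. Hence Definition \ref{def:stab}(i) holds.

{\em HN filtrations.} Fix $a\neq0$. Let $b_+\subseteq b$ denote the part of the HN filtration for $Z$ with phases $>\frac12$. If $b\subseteq a$, then $b_+\subseteq a_+$ and $\re Z(a_+/b_+)\leqslant0$. Estimating each HN factor of $b$ by $|Z|\leqslant\im Z+|\re Z|$ gives
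\[
 \mu(b)\leqslant\im Z(b)+\re Z(b)-2\re Z(b_+)\leqslant\re Z(b)+c,
\]
where $c=\im Z(a)-2\re Z(a_+)$. Therefore
\[
 \re W(b)\geqslant\re Z(b)-\eta\mu(b)\geqslant(1-\eta)\mu(b)-c.
\]
If $\im W(a)=0$ then $a$ is $W$-semistable. Otherwise, subobjects whose $W$-phase is at least that of $a$ have $\re W(b)\leqslant\max(0,\re W(a))$. So they have bounded mass and finitely many classes.

Choose $0\neq a_1\subseteq a$ of maximal $W$-phase and, subject to this, of maximal $|W|$. It is $W$-semistable, and all non-zero subobjects of $a/a_1$ have smaller phase. Repeating with $a/a_1$ gives $a_1\subsetneq a_2\subsetneq\cdots$. These subobjects have distinct classes and $W$-phases at least that of $a$. So the process stops, and it produces an HN filtration.

{\em Closeness.} Set $\eps=\frac\eta2$. Since $\arcsin\eta\leqslant\pi\eps$, the two phases of a $Z$-semistable object differ by at most $\eps$. Let $a$ be $W$-semistable of phase $\psi$. Its first HN factor for $Z$ is a subobject, so has $W$-phase $\leqslant\psi$ and $Z$-phase $\leqslant\psi+\eps$. Dually, its last factor has $Z$-phase $\geqslant\psi-\eps$. Conversely, let $a$ be $Z$-semistable of phase $\phi$, and let its first HN factor for $W$ have phase $\psi$. This subobject has $Z$-phase $\geqslant\psi-\eps$ by what we just proved, so $\psi\leqslant\phi+\eps$. The last factor is treated dually.

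The estimate in the proof of Lemma \ref{lem:rigid}(iii) now gives $\|\cdot\|_\tau\leqslant2\|\cdot\|_\sigma$, hence the support property. Refining HN filtrations shows that $\tau$ is $\eps$-close to $\sigma$.

{\em The gap.} Let $x,y$ be $\tau$-stable with phase difference $0<\delta<g(\sigma)-\eta$. If $\delta>\eta$, then $\cC(x,y)=0$ follows by filtering with $\sigma$-stable objects. If $\delta\leqslant\eta$, then up to suspension $y\in\cA$ and $x\in\cA$ or $x\in\Sigma\cA$. In these cases $\cC(x,y)=0$ by stability and by $E_1$, respectively.
\end{proof}

\begin{Lemma}\label{lem:chart}
Let $\sigma$ be a stability condition and let $U\in\Hom(\Gamma,\BC)$ have $\eta:=\|U\|_\sigma<\frac1{32}$. Assume that $g(\sigma)>2+3\eta$, or that $\cC$ is $(-w)$-Calabi--Yau and $g(\sigma)=w$. Then there is a stability condition $\sigma(U)$ with central charge $Z+U$ which is $\frac32\eta$-close to $\sigma$. Its gap is $>2$ in the first case and $w$ in the second. It is obtained from $\sigma$ by rotations as in Lemma \ref{lem:rotate} and by changes of the central charge on a fixed heart.
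\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:real} with $\re U$ and rotate by $t=\frac12$. Apply Lemma \ref{lem:real} again with $\im U$, whose norm is now at most $2\eta$, and rotate by $t=-\frac12$. The resulting central charge is
\[
 i\big(-i(Z+\re U)+\im U\big)=Z+U.
\]
The two deformations move the slicing by at most $\frac\eta2$ and $\eta$, and together they lower the gap by at most $3\eta$. In the Calabi--Yau case they keep the heart, so the gap stays $w$ by Lemma \ref{lem:CY}.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $X\subseteq\Slice(\cC)$ be the set in (i) or (ii); in the second case Lemma \ref{lem:CY} shows that it consists of the stability conditions of gap $w$. Let $\sigma\in X$ and let $\delta>0$ be small. By Lemmas \ref{lem:topology} and \ref{lem:chart}, each $\tau\in N_\delta(\sigma)$ equals $\sigma(Z_\tau-Z_\sigma)$. So $X$ is open in $\Slice(\cC)$.

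Moreover, $\sigma(U)\in N_\delta(\sigma)$ when $\|U\|_\sigma<\frac\delta2$. The same holds at each point of $X$, so the continuous injection $N_\delta(\sigma)\to\Hom(\Gamma,\BC)$ is open. These maps are charts on the Hausdorff space $X$. The transition maps are induced by isomorphisms of lattices, hence are linear, so $X$ is a complex manifold.

Rotations and changes of the central charge on a fixed heart are invertible operations which preserve $\Stabb(\cC)$. By Lemma \ref{lem:chart}, $\Stabb(\cC)$ is therefore open and closed. On it, closeness and the norm define Bridgeland's topology, see \cite[sec.\ 6]{Br}.

Part (iii) follows from Lemma \ref{lem:rotate} and its proof. Indeed, rotation preserves closeness, $t\sigma$ is $|\re t|$-close to $\sigma$, and in charts the action is $(t,Z)\mapsto e^{-i\pi t}Z$.
\end{proof}

\begin{Remark}\label{rmk:chamber}
Suppose that $\sigma$ has no stable objects with phases in $[-\eps,\eps]$. Then each stability condition $\tau\in N_\eps(\sigma)$ has the same heart and the same $v$ as $\sigma$. Indeed, $\tau$-stable objects with phases in $(0,1]$ have $\sigma$-filtrations with phases in $(0,1]$, and conversely.

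This applies if $\cA$ has finite length, with a finite set $\cS$ of simple objects, and $\Gamma=\BZ^{\cS}$, $Z(\cS)\subseteq\BH$. Here HN filtrations exist by finite length, and the support property holds because $\im Z$ is bounded below by a positive multiple of the length. So chambers $\BH^{\cS}$ are open complex submanifolds of $\Stab_w(\cC)$.
\end{Remark}

\section{Proofs of Theorems \ref{thm:B} and \ref{thm:C}}

Let $\Pi:\cD\to\cC$ be a triangulated functor. We say that $\tau\in\Stabb(\cD)$ {\em descends} if $\Pi$ is injective on the isomorphism classes of stable objects of each phase, and their images form a charged slicing $\Pi_*\tau$ of $\cC$, with the same classes and central charge.

\begin{Lemma}\label{lem:cover}
Let $Y$ be a union of components of $\Stabb(\cD)$ all of whose points descend. Then $\Pi_*(Y)$ is open and closed in $\Slice(\cC)$. It is a complex manifold with the central charge as local coordinate, and $\Pi_*:Y\to\Pi_*(Y)$ is a holomorphic covering map.
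\end{Lemma}

\begin{proof}
The map $\Pi_*$ preserves closeness and norms, so it is continuous. If $\tau\in Y$, then $\tau(U)\in Y$ whenever $\|U\|_\tau<\frac1{32}$, since $\tau(sU)$ for $0\leqslant s\leqslant1$ is a path. Fix $\rho\in\Slice(\cC)$ and set $\eps=\frac1{100}$ and $N=N_\eps(\rho)$. We use Lemma \ref{lem:rigid}(ii) repeatedly.

Suppose that $\Pi_*\tau\in N$. Then $\|Z_\rho-Z_\tau\|_\tau\leqslant2\eps$ by Lemma \ref{lem:rigid}(iii), so $\tau_0=\tau(Z_\rho-Z_\tau)$ exists. Its image is $4\eps$-close to $\rho$ and has the same central charge, so $\Pi_*\tau_0=\rho$. For the same reason $\tau=\tau_0(Z_\tau-Z_\rho)$. Conversely, if $\tau_0$ is any preimage of $\rho$ and $\sigma\in N$, then $\tau_0(Z_\sigma-Z_\rho)$ is a preimage of $\sigma$.

So $N$ is either contained in $\Pi_*(Y)$ or disjoint from it, and $\Pi_*(Y)$ is open and closed. In the first case, each $\sigma\in N$ has the deformations $\Pi_*(\tau(U))$, where $\tau$ is a preimage of $\sigma$ and $U$ is small. Hence the central charge is an open embedding of $N$ into $\Hom(\Gamma,\BC)$. Finally, $\Pi_*^{-1}(N)$ is the union of the sets $\{\tau_0(Z_\sigma-Z_\rho)\mid\sigma\in N\}$ over the preimages $\tau_0$ of $\rho$. Each of them is open and maps homeomorphically onto $N$. If two of them meet, then the corresponding preimages of $\rho$ are $3\eps$-close with the same central charge, hence equal.
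\end{proof}

\begin{Lemma}\label{lem:faithful}
Let $\cC$ be $(-w)$-Calabi--Yau with $w\geqslant2$, and let $\tau\in\Stabb(\cD)$ have heart $\cH$. The following are equivalent.
\begin{enumerate}
\item $\cD(x,\Sigma^jy)\to\cC(\Pi x,\Sigma^j\Pi y)$ is bijective for $x,y\in\cH$ and $j>-w$.
\item $\cD(x,y)\to\cC(\Pi x,\Pi y)$ is bijective for stable $x,y$ with $\phi(x)-\phi(y)<w$.
\end{enumerate}
The $\tau$ with these properties form a union of components. They descend to points of $\Stab_w(\cC)$ with heart $\Pi\cH\simeq\cH$.
\end{Lemma}

\begin{proof}
Assume (ii). Then (i) holds for stable $x,y\in\cH$, and we extend it by induction along filtrations. For $-w<j<0$ both sides vanish. For $j\geqslant0$ the five lemma applies, since it only involves degrees $\geqslant-1>-w$.

Assume (i). The only case of (ii) not covered concerns $\cD(x,\Sigma^{-w}y)=0$ with $x,y\in\cH$ stable and $\phi(x)<\phi(y)$. Here $\cC(\Pi x,\Sigma^{-w}\Pi y)$ is dual to $\cC(\Pi y,\Pi x)\cong\cD(y,x)=0$.

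Property (i) depends only on the heart, and (ii) is invariant under rotation. By Lemma \ref{lem:chart} they are locally constant. If they hold, then $\Pi$ is fully faithful on $\cH$ and bijective on extensions. So the essential image $\Pi\cH$ is extension closed, and its short triangles are the images of short exact sequences. It is therefore proper abelian, it satisfies $E_{w-1}$, and the stability function transfers to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We use standard facts on $A_\infty$-categories, see \cite[ch.\ I]{Se} and \cite[ch.\ 3]{LH}. Minimal models, and $A_\infty$-functors between them up to homotopy, can be chosen strictly unital, and the formation of twisted complexes $\Tw$ is functorial and preserves quasi-equivalences.

Let $\cE$ be a strictly unital minimal model of the full subcategory on $\cS$ of the enhancement of $\cC$. Let $\cE^+\subseteq\cE$ be spanned by the identities and the morphisms of positive degree. The operation $m_r$ has degree $2-r$, so it sends $r$ morphisms of positive degree to one of degree $\geqslant2$. Hence $\cE^+$ is an $A_\infty$-subcategory. Set $\cD_{\cS}=H^0\Tw\cE^+$ and let $\Pi$ be the composite $H^0\Tw\cE^+\to H^0\Tw\cE\subseteq\cC$.

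In $\cD_{\cS}$, the objects of $\cS$ generate, have no negative extensions, and satisfy $\Hom(s_i,s_j)=k^{\delta_{ij}}$. By \cite[sec.\ 3.2]{RR}, they are the simple objects of a finite length heart of a bounded $t$-structure. Let $\Stab^\circ(\cD_{\cS})$ be the component containing its chamber. The map in Lemma \ref{lem:faithful}(i) is bijective for $x,y\in\cS$, hence on the whole heart by the same induction as in that lemma. By Lemmas \ref{lem:cover} and \ref{lem:faithful}, $\Pi_*$ is a covering from $\Stab^\circ(\cD_{\cS})$ onto $\Stab_{\cS}(\cC)$.

Now let $\tau\in\Stab^\circ(\cD_{\cS})$ lie over a point $\sigma$ in the chamber of a collection $\cS'$, and form $\cE'$ and $\Pi':\cD_{\cS'}\to\cC$ as above. By Lemma \ref{lem:faithful}, the heart of $\tau$ has finite length, and $\Pi$ takes its simple objects to those of $\cS'$. Let $\cX$ be a strictly unital minimal model of the full subcategory of $\Tw\cE^+$ on these simple objects. Then $\cX$ has no morphisms of negative degree, and its degree zero part is spanned by the identities.

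Up to quasi-isomorphism, the $A_\infty$-functor underlying $\Pi$ restricts to a strictly unital $A_\infty$-functor $G:\cX\to\cE'$. Its component $G_r$ has degree $1-r$, so it sends $r$ morphisms of positive degree to one of positive degree. Hence $G$ takes values in $\cE'^+$, and $\cX\to\cE'^+$ is a quasi-isomorphism by Lemma \ref{lem:faithful}(i). The objects of $\cX$ generate $\cD_{\cS}$, so we get an equivalence
\[
 \Phi:\cD_{\cS'}\simeq H^0\Tw\cX\simeq\cD_{\cS}\qquad\text{with}\qquad\Pi\Phi\cong\Pi'.
\]
It sends the preimage of $\sigma$ in the standard chamber of $\cD_{\cS'}$ to $\tau$.

Since $\Pi_*$ is surjective, this proves (ii). For $\cS'=\cS$, the autoequivalence $\Phi$ preserves $\Stab^\circ(\cD_{\cS})$ and commutes with $\Pi_*$. The resulting deck transformations act transitively on the fibre over $\sigma$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
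Write $\Pi:\cD\to\cC$ for the quotient functor, whose kernel consists of the perfect complexes. The long exact sequence of Tate cohomology \cite[sec.\ 6.2]{Buch} gives, for $x,y\in\cD$, an exact sequence
\[
 \cD(x,y)\to\cC(\Pi x,\Pi y)\to H^1\big(\mathbf R\!\Hom_\Lambda(x,\Lambda)\otimes^{\mathbf L}_\Lambda y\big).
\]
As $\Lambda$ is symmetric, the last term is $\dual\cD(y,\Sigma^{-1}x)$. Hence
\begin{equation}\label{equ:full}
 \cD(y,\Sigma^{-1}x)=0\quad\Longrightarrow\quad\cD(x,y)\to\cC(\Pi x,\Pi y)\text{ is surjective}.
\end{equation}

(i): By Lemma \ref{lem:cover} we must show that each $\tau\in\Stabb(\cD)$ descends.

First, a stable object $x$ is not perfect. If it were, then $\cD(x,-)\cong\dual\cD(-,x)$. Since $x$ has endomorphism ring $k$ and no negative self extensions, it would have no positive ones either. So $x$ would generate an admissible copy of $\Db(\modu k)$ whose left and right orthogonals coincide, that is, a direct factor of $\cD$. This is impossible because $\Lambda$ is indecomposable and not simple. Hence $\Pi x\neq0$.

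If $x,y$ are stable with $0\leqslant\phi(x)-\phi(y)<1$, then \eqref{equ:full} applies. So a non-zero morphism $\Pi x\to\Pi y$ lifts to $\cD$, where it is an isomorphism between objects of the same phase. This gives (S2) and injectivity on isomorphism classes. Axioms (S1) and (S4) are inherited from $\tau$.

For (S3), let $c_0\to\cdots\to c_r$ be an $I$-filtration with factors $\Pi x_j$. Suppose that $c_{j-1}\cong\Pi d$, where $d$ is built from $x_1,\dots,x_{j-1}$. Comparing phases gives $\cD(\Sigma d,\Sigma^{-1}x_j)=0$, so the connecting morphism $\Pi x_j\to\Sigma\Pi d$ lifts by \eqref{equ:full}. By induction, $c_r$ is the image of an object of $\cD$ with an $I$-filtration of the same class. We order this filtration in $\cD$ and apply $\Pi$.

(ii): Let $\tau_\Lambda\in\Stabb(\cD)$ have heart $\modu\Lambda$, lattice $K_0(\modu\Lambda)$, and $Z=i$ on each simple module. The base point is $\sigma_\Lambda=\Pi_*\tau_\Lambda$. If a derived equivalence $G$ induces $F$, then $F\sigma_{\Lambda'}=\Pi_*(G\tau_{\Lambda'})\in X_\Lambda$.

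Conversely, let $F\sigma_{\Lambda'}=\Pi_*\tau$. All $\tau$-stable objects have phases in $\frac12+\BZ$. Those of phase $\frac12$, say $x_1,\dots,x_n$, are sent by $\Pi$ to the images under $F$ of the simple $\Lambda'$-modules. They generate $\cD$, have no negative extensions, and satisfy $\cD(x_i,x_j)=k^{\delta_{ij}}$. By \cite[thm.\ 5.1]{R2}, such objects are the images of the simple modules under a derived equivalence $G$ from some algebra $\Lambda''$. By \cite{R1}, $\Lambda''$ is symmetric, and we can choose $G$ standard, so that it induces a stable equivalence of Morita type $\overline G$. Now $\overline G^{-1}F$ is a stable equivalence of Morita type which takes simple modules to simple modules. By \cite[thm.\ 2.1]{Li} it is induced by a Morita equivalence $H$. Hence $GH$ induces $F$. The last claim holds because $X_\Lambda$ is open and closed and contains $\sigma_\Lambda$.
\end{proof}

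\section{Lemmas on diagonals and quadratic differentials}

Let $\cC=\cC_{-w}(A_n)$ with $w\geqslant2$, and set
\[
 m=w+1,\qquad h=n+1,\qquad N=mh-2.
\]
By \cite{K}, $\cC$ is algebraic and $(-w)$-Calabi--Yau, and the projection from the derived category is a triangulated functor. A diagonal of the polygon with vertex set $\BZ/N$ is {\em admissible} if it has the form $\{i,i+ml-1\}$ with $1\leqslant l\leqslant n$. A {\em configuration} is a set of $n$ admissible diagonals which are pairwise {\em disjoint}, meaning that they neither cross nor share endpoints. The following model is due to Coelho Sim\~oes \cite{CS}, see also \cite{J1}. We include a proof to fix orientations.

\begin{Lemma}\label{lem:polygon}
The indecomposable objects of $\cC$ correspond to the admissible diagonals, and $\Sigma$ adds $1$ to both endpoints.
\begin{enumerate}
\item Configurations are $w$-orthogonal, and the simple $kA_n$-modules form one.
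\item $\cC(x,\Sigma x)=0$ for each admissible diagonal $x$.
\item For disjoint $x$ and $s$, we have $\cC(x,\Sigma s)\neq0$ if and only if $s$ has an endpoint $i$ such that $i+1$ is an endpoint of $x$. Then $i$ is unique, the space has dimension one, and the middle term $e_x$ of the non-split extension joins the other two endpoints.
\end{enumerate}
\end{Lemma}

\begin{proof}
The indecomposables of $\Db(\modu kA_n)$ are $M(a,b)$ with $1\leqslant b-a\leqslant n$. We have $\tau M(a,b)=M(a-1,b-1)$ and $\Sigma M(a,b)=M(b,a+h)$. The space $\Hom(M(a,b),M(c,d))$ is $k$ if $a\leqslant c<b\leqslant d<a+h$ and zero otherwise. There are short triangles $M(a,b)\to M(a,c)\to M(b,c)$.

Send $M(a,b)$ to $\{ma,mb-1\}$. Then $\Sigma$ adds $1$ and $\tau$ subtracts $m$, so we get a surjection from the orbits of $\tau\Sigma^m$ to the admissible diagonals. Both sets have $Nn/2$ elements, since $(\tau\Sigma^m)^2=\tau^{-N}$. For $x=\{x_1,x_2\}$ with $x_1<x_2<x_1+N$, the formula for $\Hom$ now says that $\cC(x,y)$ is $k$ if
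\[
 y=\{x_1+mr_1,\,x_2+mr_2\}\quad\text{with}\quad r_1,r_2\geqslant0,\quad x_1+mr_1<x_2,\quad x_2+mr_2<x_1+N,
\]
and zero otherwise. By admissibility, the last two inequalities hold with a difference of at least $m-1$.

(i): If $\cC(x,\Sigma^{-j}y)\neq0$ with $0\leqslant j\leqslant m-2$, then $y$ has one endpoint in $[x_1,x_2)$ and one in $[x_2,x_1+N)$. So $y$ is not disjoint from $x$, and $y=x$ forces $j=0$. The simple modules are $M(a,a+1)$ for $0\leqslant a<n$.

(ii) and (iii): We have $\cC(x,\Sigma s)\neq0$ if and only if $s=\{x_1+mr_1-1,x_2+mr_2-1\}$ with $r_1,r_2$ as above. If both or neither of $r_1,r_2$ are zero, then $s$ crosses $x$. If exactly one is zero, then $s$ is disjoint from $x$ and one of its endpoints immediately precedes an endpoint of $x$. By admissibility, each such $s$ arises in this way. After a rotation, $s=M(a,b)$ and $x=M(b,c)$, so $e_x=M(a,c)$.
\end{proof}

For $p\in\Poly_n$, the differential $q_p=p(\zeta)^{-m}d\zeta^2$ on $\mathbb P^1$ has $h$ poles of order $m\geqslant3$ and a single zero, at $\infty$, with cone angle $N\pi$. We say that the ray $\zeta=Re^{-2\pi i\theta/N}$, $R\to\infty$, has {\em direction} $\theta\in\BR/N\BZ$. Directions increase anticlockwise around $\infty$, and the integer directions are horizontal. {\em Sector $i$} consists of the directions in $(-i,1-i)$. For $t\in\BC$ set
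\[
 (t\cdot p)(\zeta)=a^{-h}p(a\zeta),\qquad a=e^{-2\pi it/N}.
\]
This multiplies periods by $e^{-i\pi t}$ and lowers directions by $\re t$.

A {\em saddle connection} is a geodesic from the zero to itself which does not meet the zero in between. Call $p$ {\em saddle free} if no saddle connection is horizontal. In that case we choose the sign of each period $\int\sqrt{q_p}$ so that it lies in $\BH$. We use the following facts, see \cite[sec.\ 2.4]{HKK}, \cite[secs.\ 3 and 4.5]{BS}, and \cite{St}.
\begin{itemize}
\setlength\itemsep{4pt}
\item If $p$ is saddle free, then the horizontal rays from the zero run into poles. They cut the sphere into half planes and strips $\{0\leqslant\im\leqslant\im z\}$. The zero occurs once on each boundary line, at $0$ and $z$ in the case of a strip. The segment from $0$ to $z$ is called a {\em standard} saddle connection.
\item A pole of order $m$ is adjacent to $m-2$ half planes. Conversely, if finitely many strips and half planes are glued along their boundary rays, then an end adjacent to $r\geqslant1$ half planes can be filled in by a pole of order $r+2$.
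\item Being saddle free with a given combinatorial decomposition is an open condition.
\end{itemize}

\begin{Lemma}\label{lem:strips}
If $p$ is saddle free, then the pairs of sectors joined by its standard saddle connections form a configuration. Together with the periods, this gives a biholomorphism from the set of saddle free polynomials to the disjoint union of the chambers $\BH^{\cS}$ of all configurations $\cS$.
\end{Lemma}

\begin{proof}
Each half plane occupies one sector and each strip two. There are $h(m-2)$ half planes, hence $n$ strips. The standard saddle connections are $n$ simple loops which only meet at $\infty$, so they give disjoint diagonals and cut the sphere into $h$ faces. Each face contains a pole, hence exactly one, and so contains $m-2$ half planes. A diagonal with $l$ faces on one side therefore cuts off $2l+l(m-2)=lm$ vertices, including its endpoints. So it is admissible.

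Conversely, a configuration cuts the polygon into $h$ faces. By admissibility, the number of unused vertices in each face is congruent to $N\equiv-2$ modulo $m$. The total is $N-2n=h(m-2)$, so each face has exactly $m-2$ of them. Given $(z_x)\in\BH^{\cS}$, take a strip for each diagonal and a half plane for each unused vertex, and glue consecutive sectors. The surface retracts onto a planar graph, so filling in its ends gives a sphere with one zero and $h$ poles of order $m$. With the zero at $\infty$, there are exactly $N$ coordinates $\zeta$ in which the differential is some $q_p$. Exactly one of them gives the prescribed labelling of the sectors.

So the map is bijective. Periods are holomorphic in $p$, and a holomorphic bijection between manifolds of the same dimension is biholomorphic.
\end{proof}

Let $O\subseteq\Stab_w(\cC)$ be the union of the chambers of all configurations, and write $\sigma\mapsto p(\sigma)$ for the inverse of the map in Lemma \ref{lem:strips}. Call $\sigma\in O$ {\em generic} if $Z$ is injective and takes linearly independent classes to vectors which are linearly independent over $\BR$. Generic points are dense. Since $\cC$ has finitely many indecomposable objects, each stability condition has only finitely many phases modulo $\BZ$.

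\begin{Lemma}\label{lem:wall}
Let $\sigma\in\BH^{\cS}$ be generic and let $s\in\cS$ have the least phase, say $\theta$. If $0\leqslant t<\theta$, or if $t>\theta$ is sufficiently close to $\theta$, then $t\sigma\in O$ and $p(t\sigma)=t\cdot p(\sigma)$.
\end{Lemma}

\begin{proof}
Write $p=p(\sigma)$ and $z_x=Z(x)$, and let $\gamma_x$ be the standard saddle connection of $x\in\cS$. Set
\[
 J=\{x\in\cS\mid\cC(x,\Sigma s)\neq0\},\qquad
 \cS'=\{\Sigma s\}\cup\{e_x\mid x\in J\}\cup(\cS\setminus(J\cup\{s\})).
\]
The elements of $\cS'$ have central charges $-z_s$, $z_x+z_s$, and $z_x$, respectively.

{\em The differential.} A saddle connection $\gamma$ cannot enter a half plane. Developing it in the plane shows that its period is $\sum n_xz_x$, where $n_x$ is the number of times it crosses the strip of $x$.

This gives a way to recognise standard saddle connections. Suppose that $n$ saddle connections of a saddle free polynomial have periods which are independent over $\BZ$, and that all periods of saddle connections are non-negative integer combinations of these. Then these $n$ periods and the standard ones are related by mutually inverse non-negative integer matrices, which must be permutation matrices. So each of the $n$ saddle connections crosses a single strip once, and is standard.

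All saddle connections of $p$ have phase in $[\theta,1)$. So for $0\leqslant t<\theta$ the polynomial $t\cdot p$ is saddle free, the $\gamma_x$ remain standard, and their ends remain in the same sectors. This proves the first case.

The strip of $s$ is not adjacent to itself, so each $\gamma\neq\gamma_s$ has phase $>\theta$. Whenever such a $\gamma$ crosses the strip of $s$ upwards, it therefore enters to the right of $0$ or leaves to the left of $z_s$. These two boundary rays lead to the sectors $i+1$, where $i$ is an endpoint of $s$. By Lemma \ref{lem:polygon}(iii), the strips occupying these sectors are those of $J$, and each of them borders on only one of the two rays. Hence $n_s\leqslant\sum_{x\in J}n_x$. So the period of $\gamma$ is a non-negative integer combination of the $z_x$ with $x\neq s$ and the $z_x+z_s$ with $x\in J$.

It follows that $t\cdot p$ is saddle free for $t>\theta$ close to $\theta$, and that all its periods of saddle connections are non-negative integer combinations of the numbers $e^{-i\pi t}Z(y)$ with $y\in\cS'$. Each of these numbers occurs. For $\Sigma s$ we take $\gamma_s$, whose ends have moved from the sectors $i$ to the sectors $i+1$. For $e_x$ we take the segment from $0$ to $z_s+z_x$ across the two adjacent strips, whose ends lie in the sectors given by the endpoints of $e_x$. For the other $x$ we take $\gamma_x$. By the recognition principle, $\cS'$ is the configuration of $t\cdot p$ and its periods are $e^{-i\pi t}Z(y)$.

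{\em The stability condition.} Take $t>\theta$ so close to $\theta$ that $\sigma$ has no phases in $(\theta,t]$. By Lemma \ref{lem:polygon}(ii), the heart of $t\sigma$ is $\cB=\Sigma\add(s)*\cT$, where $\cT=\{a\in\langle\cS\rangle\mid\cC(a,s)=0\}$. It contains $\cS'$, and we claim that $\cB=\langle\cS'\rangle$.

Each $x\in\cS\setminus\{s\}$ is in $\langle\cS'\rangle$, because $x\in e_x*\Sigma s$ for $x\in J$. Let $0\neq a\in\cT$. If $a$ has no simple subobject other than $s$, then it contains a non-split extension of a simple object $x$ by its socle. Then $x\in J$, and since $\dim\cC(x,\Sigma s)=1$, this extension contains $e_x$. In either case $a$ has a non-zero subobject in $\langle\cS'\rangle$. The quotient is in $\cT$, so induction on length proves the claim.

Since $\cS'$ is a configuration, it is the set of simple objects of $\cB$, and its classes are a basis of $\Gamma$. So $t\sigma$ is the point of $\BH^{\cS'}$ with coordinates $e^{-i\pi t}Z(y)$, as required.
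\end{proof}

\section{Proof of Theorem \ref{thm:D}}

\begin{proof}[Proof of Theorem \ref{thm:D}]
We first show that if $\sigma\in O$ and $\re t$ is not a phase of $\sigma$, then
\begin{equation}\label{equ:equivariant}
 t\sigma\in O\qquad\text{and}\qquad p(t\sigma)=t\cdot p(\sigma).
\end{equation}
Imaginary $t$ rescales both sides in the same way, and $t=N$ acts trivially on both $O$ and $\Poly_n$. So we can assume that $t\geqslant0$. For generic $\sigma$, \eqref{equ:equivariant} follows from Lemma \ref{lem:wall} by induction on the number of phases in $[0,t]$. In general, let $\sigma_j\to\sigma$ with $\sigma_j$ generic. By Remark \ref{rmk:chamber}, for large $j$ the point $t\sigma_j$ has no integer phases and has the same heart and $v$ as $t\sigma$. Hence $t\sigma\in O$, and the formula follows by continuity.

Let $X=\BC\cdot O$, an open subset of $\Stab_w(\cC)$. Points of $O$ have no integer phases, so \eqref{equ:equivariant} shows that $p(t\sigma)=t\cdot p(\sigma)$ is a well defined extension of $p$ to a $\BC$-equivariant local biholomorphism $X\to\Poly_n$. It also shows that a point of $X$ without integer phases is in $O$.

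The extension is surjective, because a polynomial has only countably many saddle connections and so has a saddle free rotation. It is injective, because any two points of $X$ can be rotated into $O$ simultaneously, and $p$ is injective on $O$. Hence $X\cong\Poly_n$, and in particular $X$ is connected.

Finally, let $\sigma$ be in the closure of $X$, and choose $t\in\BR$ which is not a phase of $\sigma$. Points near $t\sigma$ have no integer phases and have the same heart and $v$ as $t\sigma$. Some of them are in $X$, hence in $O$, so $t\sigma\in O$ and $\sigma\in X$. Thus $X$ is a component, and by Lemma \ref{lem:polygon}(i) it is $\Stab_{\cS}(\cC)$. Central charges are periods by construction, and $\Poly_n$ is well known to be a classifying space for the braid group.
\end{proof}

\begin{Remark}
A small positive rotation moves any point of $X$ into $O$ without changing its heart. So all hearts in $X$ have finite length and finitely many indecomposable objects, and by Lemma \ref{lem:faithful} the same is true in $\Stab^\circ(\cD_{\cS})$. Qiu and Woolf \cite{QW} proved that such components of Bridgeland's manifold are contractible. In type $A_n$, the covering in Theorem \ref{thm:B} is therefore the universal one, and its group of deck transformations is the braid group on $n+1$ strands.
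\end{Remark}

\end{document}
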